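\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=25cm]{geometry}

\newtheorem{thmbis}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\m}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}
\title{Visual metrics and move-to-front coding\\
for solving equations in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dahmani and Guirardel that equations and
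inequations with quasi-isometrically embeddable rational constraints are decidable,
uniformly over all hyperbolic groups, torsion allowed.
Canonical cylinders are obtained by cutting a visual metric at a random level.
The twisting caused by torsion is removed by move-to-front coding.
This leaves ordinary word equations, whose decidability we also prove.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The equations problem}

Let $\G$ be a group with a finite symmetric generating set $S$, and let
$\pi:S^*\to\G$ be the evaluation map. We consider finite systems of conditions
$w=1$, $w\neq1$ and $x\in\calr$, where $x$ is a variable and $w$ is a product of
variables, inverses of variables and constants from $\G$.
Each set $\calr$ is required to be a \emph{quasi-isometrically embeddable rational
subset}. This means that $\calr$ is the image under $\pi$ of a regular language which is
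\emph{quasi-isometrically embedded}: for some $\lambda\geq1$ and $\mu\geq0$, all its words
$u$ satisfy $|\pi(u)|\geq|u|/\lambda-\mu$.
Such a set is specified by an automaton accepting the language.
The constants $\lambda,\mu$ are not supplied.

Our purpose is a new proof of the main theorem of \cite{DG}.

\begin{thmbis}[Dahmani--Guirardel]\label{thm_main}
There is an algorithm which, given
\begin{itemize}
\item a finite presentation of a hyperbolic group $\G$, which may have torsion, and
\item finitely many equations, inequations and quasi-isometrically embeddable
rational constraints over $\G$,
\end{itemize}
determines whether they have a common solution in $\G$.
\end{thmbis}

Apart from elementary automata theory, we rely on three classical facts, stated in
Section \ref{sec_prelim}: Presburger arithmetic is decidable, a hyperbolicity constant
can be computed from a presentation, and local quasigeodesics are stable.
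We assume no result on equations in groups or monoids, and none on canonical
representatives.

\subsection{Earlier proofs}

Makanin solved equations in free groups \cite{Mak}. Rips and Sela reduced equations in a
torsion free hyperbolic group to that case by means of canonical cylinders \cite{RS},
and Dahmani added inequations \cite{Dah}.
The proof of Theorem \ref{thm_main} in \cite{DG} quotes the cylinders of \cite{RS} and uses
them to lift a system to a virtually free group. Bass--Serre theory then turns it into
equations in a free group \emph{twisted} by permutations of the letters. These are solved
using Rips' classification of measured foliations.
Equations in virtually free groups were solved independently by Lohrey and S\'enizergues
\cite{LS}.

Since then, Je\.z's recompression has made untwisted equations much easier
\cite{Jez,DJP,CDE}. Diekert and Elder developed a considerably more involved version
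of it for twisted equations \cite{DE}, and Ciobanu and Elder combined their work with
\cite{RS,DG} to describe solution sets in hyperbolic groups \cite{CE}.
For quadratic twisted equations, an elementary algorithm was recently found by
Diekert, Frid, Natterer and Thumm \cite{DFNT}.
On the geometric side, Petyt, Spriano and Zalloum construct cylinders with a stronger,
global stability when the group is residually finite \cite{PSZ}.

In the general case, two difficult steps thus remain: twisted equations, and the cylinders.
We replace each by a short argument, and we know of no earlier source for either
argument. We aim at decidability only, and do not recover the complexity bounds or
the descriptions of solution sets in \cite{DE,CE}.

\subsection{Twisted equations}

Let $A$ be a finite alphabet. A \emph{twisted formula} is built with
$\wedge$, $\vee$ and $\exists$ from conditions
\[ x=yz,\qquad y=\rev(x),\qquad y=\phi(x),\qquad x\in\call \]
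on variables ranging over $A^*$. Here $\rev(x)$ is $x$ read backwards,
$\phi$ is a permutation of $A$ applied letter by letter, and $\call$ is a regular language.

\begin{thmbis}[see \cite{DG,DE}]\label{thm_twisted}
One can decide whether a given twisted formula, over a given finite alphabet, is satisfiable.
\end{thmbis}

We reduce this directly to the untwisted case. Replace each letter of a word by the number
of distinct letters seen since its previous occurrence, leaving first occurrences as they
are. A finite automaton can undo this coding, and a permutation of the alphabet changes the
code in at most $|A|$ places. Ordinary word equations can say that two words agree
outside boundedly many places, so the twisting disappears.
The code is the move-to-front code of data compression \cite{Rya,BSTW}.
A related code, which records the distance to the previous occurrence, is used by
Baker for pattern matching up to renaming of letters \cite{Bak}.

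\subsection{Geometric aspects}

A cylinder is a thickening $C(x,y)$ of the geodesics from $x$ to $y$. One wants
$C(x,y)$ and $C(x,z)$ to coincide, with boundedly many exceptions, until the
geodesics diverge. We take
\[ C(x,y)=\{v\in\G:\ \rho_v(x,y)>t\}, \]
where $\rho_v$ is the visual metric seen from $v$. By the triangle inequality,
$|\rho_v(x,y)-\rho_v(x,z)|\leq\rho_v(y,z)$, and the right-hand side decays exponentially
as $v$ moves from the centre of the triangle towards $x$. So for a random $t$, the
expected number of exceptions is bounded by a geometric series.
Exponential convergence plays a comparable role in Mineyev's homological bicombing
\cite{Min}.

We cut cylinders into slices in the manner of \cite{RS}, and, as in \cite{DG}, we regard
the slices as a path in a graph of finite subsets of $\G$.
Such a path is coded by a word, which is well defined up to a permutation of the alphabet.
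A system over $\G$ then becomes a single twisted formula.

\subsection{Organisation of the paper}

Section \ref{sec_prelim} lists what we assume.
Section \ref{sec_words} solves untwisted word equations by recompression;
a reader who accepts the theorem of \cite{DGH} can skip its proof.
Section \ref{sec_twisted} deduces Theorem \ref{thm_twisted}.
Section \ref{sec_paths}, which does not depend on the previous two, constructs canonical
paths. Section \ref{sec_lift} translates paths and constraints into words, and
Section \ref{sec_end} proves Theorem \ref{thm_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Regular languages and arithmetic}

Regular languages are given by finite automata, in which empty transitions are allowed.
They are effectively closed under Boolean operations, reversal, and images and preimages
under morphisms of free monoids. Given finitely many regular languages, one can compute
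a morphism to a finite monoid such that each of them is a union of fibres.
See \cite{Eil}.

We also use Presburger's theorem that the first order theory of $(\mathbb N,+,\leq)$ is
decidable \cite{Pre}.

\subsection{Hyperbolic groups}

Let $d$ be the word metric of $\G$. We write $|g|=d(1,g)$ and
$(x|y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$, and we denote by $b(R)$ the cardinality of a closed ball
of radius $R$ in $\G$. An edge path $p_0,p_1,\dots$ in the Cayley graph is a
\emph{$(\lambda,\mu)$-quasigeodesic} if $d(p_i,p_j)\geq|i-j|/\lambda-\mu$ for all $i,j$.

\begin{itemize}
\item[(H1)] \cite{Gro,Pap} From a finite presentation of a hyperbolic group $\G$, one can
compute a solution of its word problem and an integer $\delta\geq1$ such that
\begin{equation}\label{eq_hyp}
(x|z)_v\geq\min\{(x|y)_v,(y|z)_v\}-\delta\qquad\text{for all }x,y,z,v\in\G.
\end{equation}
\item[(H2)] \cite[Ch.~3, Th.~1.2 and 1.4]{CDP} From integers $\delta,\lambda,\mu$, one can compute
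positive integers $\nu,\lambda',\mu',\eta$ with the following property. If all subpaths of
length at most $\nu$ of an edge path are $(\lambda,\mu)$-quasigeodesics, then the path is
a $(\lambda',\mu')$-quasigeodesic, and it stays within $\eta$ of any geodesic joining its
endpoints.
\end{itemize}

\begin{lem}\label{lem_thin}
If $(x|y)_u\leq c$ and $(x|y)_v\leq c$, then $d(u,v)\leq|d(x,u)-d(x,v)|+2c+2\delta$.
\end{lem}

\begin{proof}
We have $(u|y)_x=d(x,u)-(x|y)_u\geq d(x,u)-c$, and likewise for $v$. By \eqref{eq_hyp},
$(u|v)_x\geq\min\{d(x,u),d(x,v)\}-c-\delta$. Now substitute in
$d(u,v)=d(x,u)+d(x,v)-2(u|v)_x$.
\end{proof}

\begin{dfn}
A sequence $1=p_0,p_1,\dots,p_k=g$ in $\G$ is \emph{$c$-straight} if
$d(p_{i-1},p_i)\leq c$ and $(1|g)_{p_i}\leq c$ for all $i$, and $|p_i|\leq|p_j|+c$ whenever
$i\leq j$.
\end{dfn}

\section{Word equations}\label{sec_words}

Let $B$ be a finite set of letters and $\Omega$ a finite set of variables, each with a fixed
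point free involution $a\mapsto\ol a$. We extend it to words by
$\ol{a_1\cdots a_k}=\ol a_k\cdots\ol a_1$. A \emph{word equation} is a pair $U=V$ of words
over $B\cup\Omega$. A solution assigns to each variable $X$ a word $\sigma(X)\in B^*$,
with $\sigma(\ol X)=\ol{\sigma(X)}$, so that $\sigma(U)=\sigma(V)$.

\begin{thm}[Diekert--Guti\'errez--Hagenah \cite{DGH}]\label{thm_words}
One can decide whether finitely many word equations and regular constraints
$X\in\call$ have a common solution.
\end{thm}

The proof below is Je\.z's recompression \cite{Jez}, as adapted to involutions and
constraints in \cite{DJP,CDE}. It is shorter than those accounts because we only need
decidability.

\subsection{Coloured systems and reductions}

Let $\chi_0:B^*\to M_0$ be a morphism to a finite monoid such that each constraint is a
union of fibres. Define a morphism $\chi:B^*\to M_0\times M_0^{\mathrm{op}}$ by
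$\chi(w)=(\chi_0(w),\chi_0(\ol w))$, and let $M$ be its image. Exchanging coordinates
is an involution of $M$, and $\chi(\ol w)=\ol{\chi(w)}$. We call $\chi(w)$ the
\emph{colour} of $w$. After splitting into finitely many cases, we may assume that the
constraints simply prescribe the colour of each variable.

Enlarge $B$ to an alphabet $\bbB$ by adding, for each $m\in M$, a countably infinite set of
pairs of letters $c\neq\ol c$ with colours $m,\ol m$. This does not affect solvability,
since in a solution the new letters $c,\ol c$ can be replaced by $w,\ol w$, where
$w\in B^*$ has the colour of $c$.

A \emph{system} $E$ is now a finite list of equations $U_j=V_j$ over $\bbB\cup\Omega$, with a
colour $\chi_E(X)=\ol{\chi_E(\ol X)}$ for each \emph{variable of $E$}, that is, each $X$ such that
$X$ or $\ol X$ occurs. Solutions take values in $\bbB^*$ and must respect colours.
A \emph{renaming} is a permutation of $\bbB$ which respects colours and the involution.
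A system is determined up to renaming once we know the positions and colours of its
variables and letters, and which letters are equal or exchanged by the involution.
So the systems of bounded total length, with a given number of equations, form a finite
and computable list up to renaming.

Call a word of $\bbB^*$ \emph{alternating} if it is a prefix, possibly empty, of $ababab\cdots$ for
some letters $a,b$, possibly equal.

\begin{dfn}
We write $E\to E'$ if the two systems have the same number of equations, and there are
endomorphisms $\tau,\psi$ of $(\bbB\cup\Omega)^*$, commuting with the involution, such that:
\begin{enumerate}
\item $\tau$ fixes letters, and for each variable $X$ of $E$ there are alternating words $u,v$
such that either $\tau(X)=uXv$ and $\chi_E(X)=\chi(u)\chi_{E'}(X)\chi(v)$,
or $\tau(X)=uv$ and $\chi_E(X)=\chi(uv)$;
\item $\psi$ fixes variables, and sends each letter to an alternating word of the same colour;
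\item $\tau(U_j)=\psi(U'_j)$ and $\tau(V_j)=\psi(V'_j)$ for all $j$.
\end{enumerate}
\end{dfn}

This relation is unchanged if either system is renamed.

\begin{lem}\label{lem_arrow}
If $E\to E'$ and $E'$ has a solution, then so does $E$. Moreover, one can decide whether
$E\to E'$.
\end{lem}

\begin{proof}
Let $\sigma'$ solve $E'$, and let $\sigma_1$ be the morphism fixing letters and sending each
variable $X$ to $\psi\sigma'(X)$. Then $\sigma_1\psi=\psi\sigma'$, so
$\sigma_1\tau(U_j)=\psi\sigma'(U'_j)=\psi\sigma'(V'_j)=\sigma_1\tau(V_j)$.
Since $\sigma_1\tau$ respects colours, it solves $E$.

To decide whether $E\to E'$, we must look for finitely many alternating words: two for each
variable of $E$, and one for each letter of $E'$. Each is determined by two letters and a
length. Up to a renaming fixing the letters of $E$, there are finitely many choices for
these letters. Fix one, and regard the lengths as unknowns. As $M$ is finite, the colour of
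an alternating word is an eventually periodic function of its length, with computable
threshold and period. For each word in condition~3, its length is linear in the unknowns,
and the statement that its $i$-th symbol is a given one is expressed by linear inequalities
and parities. Hence all the conditions are Presburger formulas in the unknown lengths.
\end{proof}

\subsection{Compressing a solution}

Let $P\subset\bbB^2$ be a set of two-letter words closed under the involution.
A \emph{piece} is a non-empty word all of whose two-letter factors lie in $P$.
We assume that all pieces are alternating. We cut any word of $\bbB^*$ into pieces
by cutting between consecutive letters $a,b$ exactly when $ab\notin P$.

For each pair $\{p,\ol p\}$ of pieces, choose a pair of letters $\{c,\ol c\}$, different for
different pairs, as follows.
\begin{itemize}
\item If $p\neq\ol p$, take $c$ of colour $\chi(p)$. Put $\kappa(p)=c$,
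$\kappa(\ol p)=\ol c$ and $\psi(c)=p$.
\item If $p=\ol p$, then $p=q\ol q$ for some $q$, because the involution fixes no letter.
Take $c$ of colour $\chi(q)$. Put $\kappa(p)=c\ol c$ and $\psi(c)=q$.
\end{itemize}
Put $\psi(\ol c)=\ol{\psi(c)}$, and let $\psi$ fix all other letters. Define $\kappa(w)$, for
$w\in\bbB^*$, by cutting $w$ and applying $\kappa$ to each piece. Then $\kappa$ respects
colours and the involution, $\psi\kappa(w)=w$, and
\begin{equation}\label{eq_kappa}
|\kappa(w)|\leq|w|,\qquad |\kappa(ww')|\leq|\kappa(w)|+|\kappa(w')|.
\end{equation}
For the second inequality, note that if two pieces merge at the junction, they contribute
at least two letters before merging and at most two after.

A \emph{block} of $E$ is a maximal non-empty factor without variables in a side of an equation.
Let $|E|$ be the total length of the blocks. The \emph{weight} of a solution $\sigma$ is the
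sum of $|\sigma(X)|+1$ over the variables of $E$.

\begin{lem}\label{lem_compress}
Let $E$ have at most $n$ occurrences of variables, and let $\sigma$ be a solution.
Then there is $E\to E'$, with a solution $\sigma'$, such that
$\sigma'(U'_j)=\kappa\sigma(U_j)$ for all $j$ and
\[ |E'|\leq 4n+\sum_{w\text{ block of }E}|\kappa(w)|. \]
The system $E'$ has at most $n$ occurrences of variables. If $E$ has a variable, then $\sigma'$
has smaller weight than $\sigma$.
\end{lem}

\begin{proof}
If $\sigma(X)$ is cut into at most two pieces, put $\tau(X)=\sigma(X)$. Otherwise write
$\sigma(X)=uzv$, where $u$ and $v$ are the first and last pieces, and put $\tau(X)=uXv$,
$\sigma'(X)=\kappa(z)$ and $\chi_{E'}(X)=\chi(z)$. These rules commute with the involution.
Obtain $E'$ by applying $\tau$ to the equations of $E$, and then $\kappa$ to each block.
Then $E\to E'$.

We recover $\sigma(U_j)$ from $\tau(U_j)$ by replacing each variable by its word $z$.
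Each of these copies of $z$ lies between its $u$ and its $v$, so $\sigma(U_j)$ is cut at both of
its ends. Therefore $\kappa\sigma(U_j)=\sigma'(U'_j)$. The same holds for $V_j$, so
$\sigma'$ is a solution. Each occurrence of a variable adds at most two pieces to
the blocks, so \eqref{eq_kappa} gives the bound on $|E'|$. Finally, each variable either
disappears or receives a shorter value.
\end{proof}

\subsection{Proof of Theorem \ref{thm_words}}

Given $E$, choose $n$ so that $|E|\leq90n$, and so that $n$ is at least the number of
occurrences of variables plus twice the number of equations. Consider the systems $E'$
with as many equations as $E$, no more occurrences of variables, and $|E'|\leq98n$. Each has at most
$n$ blocks. Up to renaming they form a finite directed graph under $\to$, which is computable by
Lemma \ref{lem_arrow}. We claim that $E$ is solvable if and only if this graph has a path from
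$E$ to a system without variables whose equations are all true.

Such a path gives a solution by Lemma \ref{lem_arrow}. Conversely, take a solution of $E$
and apply Lemma \ref{lem_compress} three times, obtaining $E\to E_1\to E_2\to E_3$.
At each stage, call \emph{values} the images of the sides of the equations under the
current solution.

\paragraph{Step 1: $P=\{aa: a\in\bbB\}$.}
Consecutive pieces are powers of different letters, and each is coded by one letter.
So the new values have no factor $aa$.

\paragraph{Step 2: $P=\{a\ol a: a\in\bbB\}$.}
Call a two-letter word $ab$ \emph{free} if $b\notin\{a,\ol a\}$. By Step~1, the values
are cut only inside free factors. So consecutive pieces $p,p'$ use different pairs
$\{a,\ol a\}$, whence $p'\notin\{p,\ol p\}$. In the new values, a two-letter factor is therefore
free unless it is the code of a single piece. Of two overlapping two-letter factors,
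at least one is thus free. Blocks of $E_2$ are factors of values, so a block of length $k$ has
at least $(k-2)/2$ occurrences of free factors. Altogether the blocks have at least
$(|E_2|-2n)/2$.

\paragraph{Step 3: $P=\{ab: a\in\bbB_+,\ b\notin\bbB_+\}$.}
Here $\bbB_+$ contains one letter from each pair $\{a,\ol a\}$, chosen independently and
uniformly at random. The set $P$ is closed under the involution, and pieces have length at
most $2$. A free factor lies in $P$ with probability $1/4$, and is then coded by a single
letter. So for some choice of $\bbB_+$,
\[ |E_3|\leq4n+|E_2|-\tfrac18(|E_2|-2n). \]

By \eqref{eq_kappa} we have $|E_1|\leq94n$ and $|E_2|\leq98n$, hence
$|E_3|\leq4n+98n-12n=90n$. We can therefore repeat the three steps without leaving the graph.
The weight decreases as long as there is a variable, so we reach a solvable system without
variables.\qed

\section{Twisted equations}\label{sec_twisted}

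Call a relation on $B^*$ \emph{definable} if it is given by a formula built with $\wedge$,
$\vee$ and $\exists$ from word equations and regular constraints. Satisfiability of such a formula is
decidable: put it in disjunctive form and apply Theorem \ref{thm_words}.

\subsection{Words which almost coincide}

We regard a pair of words of equal length as a word over $B\times B$.

\begin{lem}\label{lem_almost}
Let $\call\subset(B\times B)^*$ be regular and let $k\in\mathbb N$. The set of pairs
$(p,q)\in\call$ such that $p$ and $q$ differ in at most $k$ positions is effectively definable.
\end{lem}

\begin{proof}
Take a deterministic automaton for $\call$. For states $s,s'$, let $\call_{s,s'}$ be the
regular set of $z\in B^*$ such that $(z,z)$ leads from $s$ to $s'$. Our set is defined by the
disjunction of the formulas
\[ \exists z_0,\dots,z_j:\quad p=z_0a_1z_1\cdots a_jz_j\ \wedge\
q=z_0b_1z_1\cdots b_jz_j\ \wedge\ \bigwedge_{i=0}^j z_i\in\call_{s_i,s'_i}. \]
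It is taken over all $j\leq k$, letters $a_i,b_i$ and states $s_i,s'_i$ such that $s_0$
is initial, $s'_j$ is accepting, and $(a_i,b_i)$ leads from $s'_{i-1}$ to $s_i$.
\end{proof}

\subsection{Move-to-front descriptions}

Let $w=a_1\cdots a_k\in A^*$. If the letter $a_i$ also occurs before position $i$, the \emph{left
rank} of $i$ is the number of distinct letters strictly between $i$ and the last such
occurrence. The \emph{right rank} is defined symmetrically. Put
$Z=A\sqcup\{0,\dots,|A|-1\}$ and $B=Z\sqcup\ol Z$, where $\ol Z$ is a copy of $Z$.

\begin{dfn}
A \emph{description} of $w$ is a word $l_1\ol r_1\cdots l_k\ol r_k\in B^*$ in which each $l_i$ is
either $a_i$ or the left rank of $i$, and each $r_i$ is either $a_i$ or the right rank of $i$.
We write $[w]$ for the description which uses a rank whenever that rank is defined.
\end{dfn}

For example, in $[abacb]$ the labels $l_i$ are $a,b,1,c,2$, and the labels $r_i$ are $1,2,a,c,b$.

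Read $w$ from left to right, keeping a list of the distinct letters seen so far, with the most
recent first. The left rank of $i$ is the number of entries which precede $a_i$ in the list
just before position $i$ is read. Consequently the labels $l_i$ determine $w$ inductively,
so \emph{a word of $B^*$ describes at most one word}. Since there are finitely many lists,
an automaton reading the triples $(a_i,l_i,r_i)$ can check the labels $l_i$. By reversal,
another one checks the labels $r_i$. Taking intersections and morphic images, we see that the
following sets are effectively regular:
\begin{itemize}
\item the set $[\call]\subset B^*$ of all descriptions of words in a regular set
$\call\subset A^*$;
\item for a permutation $\phi$ of $A$, the set of $(p,q)\in(B\times B)^*$ such that $p$
describes some word $w$ and $q$ describes $\phi(w)$.
\end{itemize}
Write $p\approx_\phi q$ if $(p,q)$ lies in the second set and $p,q$ differ in at most $2|A|$
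positions. By Lemma \ref{lem_almost}, this relation is definable.

\begin{lem}\label{lem_descr}
If $p,q$ describe $u,v$, then $pq$ describes $uv$ and $\ol p$ describes $\rev(u)$. Moreover,
\[ [u][v]\approx_{\id}[uv],\qquad [\rev(u)]=\ol{[u]},\qquad [u]\approx_\phi[\phi(u)]. \]
\end{lem}

\begin{proof}
A rank which is defined in a factor has the same value in the whole word, and reversal
exchanges left and right ranks. This gives the first sentence and the middle identity.
The words $[u][v]$ and $[uv]$ can differ only in the right labels of last occurrences of
letters in $u$, and the left labels of first occurrences of letters in $v$.
Since $\phi$ preserves ranks, $[u]$ and $[\phi(u)]$ can differ only in the left labels of
first occurrences and the right labels of last occurrences. In both cases there are at most
$2|A|$ such positions.
\end{proof}

\subsection{Proof of Theorem \ref{thm_twisted}}

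Replace each variable $x$ by a variable $p_x$ over $B^*$, constrained to lie in $[A^*]$.
Replace the conditions $x=yz$, $y=\rev(x)$, $y=\phi(x)$ and $x\in\call$ respectively by
\[ p_yp_z\approx_{\id}p_x,\qquad p_y=\ol{p_x},\qquad p_x\approx_\phi p_y,\qquad p_x\in[\call]. \]
By Lemma \ref{lem_descr}, if some words satisfy one of the old conditions, then their
descriptions $p_x=[x]$ satisfy the new one. Conversely, if some descriptions satisfy a new
condition, then the unique words they describe satisfy the old one. As no negation occurs,
the new formula is satisfiable if and only if the old one is. This is decidable by Theorem
\ref{thm_words}.\qed

\section{Canonical paths in hyperbolic groups}\label{sec_paths}

Let $\K_D$ be the graph whose vertices are the non-empty subsets of $\G$ of diameter at
most $D$. Two vertices, possibly equal, are \emph{adjacent} if their union has diameter at
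most $D$. A \emph{path} is a finite sequence of vertices in which consecutive terms are adjacent.
We write $\ol U$ for the reverse of $U$, and $U\cdot U'$ for the concatenation of two
paths such that $U'$ starts where $U$ ends. Two paths differ by a \emph{move} if one is obtained
from the other by deleting a term which is neither the first nor the last.
A \emph{triangle} is a triple $(x_1,x_2,x_3)\in\G^3$, with indices taken modulo $3$.

This section proves the following form of the theorem of Rips and Sela \cite{RS}.

\begin{prop}\label{prop_paths}
From a presentation of a hyperbolic group $\G$ and an integer $n$, one can compute integers
$D,N$ with the following property. Given any $n$ triangles, there are paths $P(x,y)$ of
positive length from $\{x\}$ to $\{y\}$ in $\K_D$, for all $x,y\in\G$, such that:
\begin{enumerate}
\item $P(gx,gy)=gP(x,y)$ for all $g\in\G$;
\item any choice of one point in each term of $P(1,g)$ gives a $60\delta$-straight sequence;
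\item for each of the given triangles, there are paths $U_1,U_2,U_3$ from
$\{x_1\},\{x_2\},\{x_3\}$ to a common vertex, such that at most $N$ moves transform
$P(x_i,x_{i+1})$ into $U_i\cdot\ol{U_{i+1}}$.
\end{enumerate}
\end{prop}

Throughout, we put $L=20\delta$ and $\beta=b(10\delta)$.

\subsection{Cylinders}

Put $q_v(x,y)=2^{-(x|y)_v/(2\delta)}$. Let $\rho_v(x,y)$ be the infimum of
$\sum_{i=1}^kq_v(x_{i-1},x_i)$ over all chains $x=x_0,\dots,x_k=y$ in $\G$ with $k\geq1$.
Then $\rho_v$ is symmetric, it satisfies the triangle inequality, and
$\rho_{gv}(gx,gy)=\rho_v(x,y)$. The next estimate is classical \cite{Fri,Gro}.

\begin{lem}\label{lem_frink}
$\frac12q_v\leq\rho_v\leq q_v$.
\end{lem}

\begin{proof}
We show by induction on $k$ that a chain with sum $s$ satisfies $q_v(x_0,x_k)\leq2s$.
Choose a link $(x_j,x_{j+1})$ such that the parts of the chain before it and after it both
have sum at most $s/2$. Replace each of these parts, if non-empty, by a single link.
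By induction, we get a chain of at most three links, on each of which $q_v\leq s$.
Using \eqref{eq_hyp} at most twice gives $q_v(x_0,x_k)\leq2s$.
The upper bound on $\rho_v$ comes from the chain with one link.
\end{proof}

For $t\in(\frac14,\frac12)$, define the \emph{cylinder}
\[ C(x,y)=C(y,x)=\{v\in\G:\rho_v(x,y)>t\}. \]
By Lemma \ref{lem_frink}, it contains the vertices of every geodesic from $x$ to $y$, and all
its points satisfy $(x|y)_v\leq4\delta$. For $u,v\in C(x,y)$, this bound and Lemma
\ref{lem_thin} give
\begin{gather}
d(x,y)\leq d(x,v)+d(y,v)\leq d(x,y)+8\delta,\label{eq_sum}\\
d(u,v)\leq|d(x,u)-d(x,v)|+10\delta.\label{eq_width}
\end{gather}
Lemma \ref{lem_thin} also shows that each sphere centred at $x$ contains at most $\beta$
points with $(x|y)_v\leq4\delta$.

\begin{lem}\label{lem_random}
Let $N_0=96n\beta\delta$. Given $n$ triangles, one can choose $t$ so that, whenever $x,y,z$ are
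the three vertices of one of them, at most $N_0$ points $v$ with $d(x,v)\leq(y|z)_x$ lie in
exactly one of $C(x,y)$ and $C(x,z)$.
\end{lem}

\begin{proof}
Choose $t$ uniformly at random in $(\frac14,\frac12)$. Let $\ell=(y|z)_x$, and let $v$ be a
point with $d(x,v)=r\leq\ell$. Then $(y|z)_v\geq\ell-r$. The probability that $v$ lies in exactly one
of the two cylinders is at most
\[ 4\,|\rho_v(x,y)-\rho_v(x,z)|\leq4\rho_v(y,z)\leq4\cdot2^{-(\ell-r)/(2\delta)}. \]
For each $r$, this probability is non-zero for at most $2\beta$ points $v$. Since
$\sum_{j\geq0}2^{-j/(2\delta)}\leq4\delta$, the expected number of such points is at most
$32\beta\delta$. Summed over the $3n$ corners of the triangles, the expectation is at most $N_0$.
So for some $t$, the total number is at most $N_0$.
\end{proof}

We fix such a $t$. The algorithm will never need to compute $t$ or $\rho_v$.

\subsection{Slices}

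Fix $x\in\G$, and call $r(v)=d(x,v)$ the \emph{radius} of $v$. Let $s_x(u,v)\in\{-1,0,1\}$ be the sign of
$r(v)-r(u)$ if $d(u,v)>L$, and let it be $0$ otherwise. In particular, $s_x(u,v)$ is the sign
of $r(v)-r(u)$ whenever $|r(v)-r(u)|>L$. Define the \emph{height} of $v\in C(x,y)$ by
\[ h_{xy}(v)=\sum_{u\in C(x,y)}s_x(u,v). \]
This is a variant of the difference function of \cite{RS}. The \emph{slices} of $C(x,y)$ are the
non-empty level sets of $h_{xy}$. Let $P(x,y)$ be the sequence consisting of $\{x\}$, then the
slices in order of increasing height, then $\{y\}$. The construction commutes with
translations, which is assertion~1 of Proposition \ref{prop_paths}.

\begin{lem}\label{lem_slices}
\begin{enumerate}
\item $P(y,x)$ is the reverse of $P(x,y)$.
\item If $v,v'\in C(x,y)$ and $r(v')>r(v)+L$, then $h_{xy}(v')>h_{xy}(v)$.
\item The union of two consecutive terms of $P(x,y)$ has diameter at most $3L$.
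\end{enumerate}
\end{lem}

\begin{proof}
1. Let $u,v\in C(x,y)$ with $d(u,v)>L$. By \eqref{eq_width}, $|r(v)-r(u)|>10\delta$. By
\eqref{eq_sum}, $d(y,v)-d(y,u)$ and $r(v)-r(u)$ then have opposite signs. Thus $s_y=-s_x$ on the
cylinder, and $h_{yx}=-h_{xy}$.

2. We check that $s_x(u,v)\leq s_x(u,v')$ for all $u$. If $r(u)\leq r(v)$, the right-hand
side is $1$. If $r(u)\geq r(v')$, the left-hand side is $-1$. Otherwise
$s_x(u,v)\leq0\leq s_x(u,v')$. For $u=v$ the inequality is strict.

3. By part 2, the radii in one slice differ by at most $L$. Let $v$ lie in a slice and $v'$
in the next one. Again $r(v)\leq r(v')+L$. Suppose that $r(v')\geq r(v)+2L+2$. By \eqref{eq_sum},
$r(v)+L+1\leq d(x,y)$, so a geodesic from $x$ to $y$ has a vertex of radius $r(v)+L+1$. By part 2,
its height lies strictly between those of $v$ and $v'$, which is impossible. So the radii in
the two slices differ by at most $2L+1$, and \eqref{eq_width} bounds the diameter by
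$2L+1+10\delta\leq3L$.
A point of the first slice has height at most $h_{xy}(x)$, hence radius at most $L$.
This settles the first two terms, and the last two follow by part~1.
\end{proof}

Assertion 2 of Proposition \ref{prop_paths} follows: the steps are at most $3L=60\delta$, the
Gromov products are at most $4\delta$, and the radius never drops by more than $L$, by part~2 and
\eqref{eq_sum}.

We now compare two cylinders starting at $x$. Let $\Delta$ be the symmetric difference of
$C(x,y)$ and $C(x,z)$. Say that $v\in C(x,y)\cup C(x,z)$ is \emph{good at $x$} if
$r(v)\leq(y|z)_x-2L$ and $|r(u)-r(v)|>2L$ for all $u\in\Delta$. A good point lies in both cylinders.

\begin{lem}\label{lem_good}
The slices containing a point good at $x$ are the same for $C(x,y)$ and $C(x,z)$, and they appear
in the same order in $P(x,y)$ and $P(x,z)$.
\end{lem}

\begin{proof}
Let $v$ be good, and let $v'$ lie in either cylinder. If $|r(v')-r(v)|>L$, then in any of
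the two cylinders containing $v'$, the heights of $v$ and $v'$ are distinct and ordered as their radii
are, by Lemma \ref{lem_slices}. Suppose that $|r(v')-r(v)|\leq L$. Then $v'\notin\Delta$. Moreover,
for $u\in\Delta$, the numbers $r(v)-r(u)$ and $r(v')-r(u)$ have the same sign and exceed $L$ in
absolute value, so $s_x(u,v)=s_x(u,v')$. Therefore
\[ h_{xy}(v')-h_{xy}(v)=h_{xz}(v')-h_{xz}(v). \]
The two cases show that the slice of $v$ is the same in both cylinders. Taking $v'$ good, they
also show that the orders agree.
\end{proof}

\subsection{Proof of Proposition \ref{prop_paths}}

Put $N_1=2\beta(4L+1)(N_0+1)$, $D=3L(N_1+1)$ and $N=N_1+1$. By Lemma \ref{lem_slices},
$P(x,y)$ is a path in $\K_D$, and it remains one when at most $N_1$ of its terms are deleted.
It remains to prove assertion~3.

Let $(x_1,x_2,x_3)$ be one of the triangles. Put $\ell_i=(x_{i-1}|x_{i+1})_{x_i}$, so that
$\ell_i+\ell_{i+1}=d(x_i,x_{i+1})$. Let $T_i$ be the sequence consisting of $\{x_i\}$ followed by
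the slices containing a point good at $x_i$, in the order given by Lemma \ref{lem_good}.

If $v\in C(x_i,x_{i+1})$ is good at $x_i$ and $v'$ is good at $x_{i+1}$, then $d(x_i,v)\leq\ell_i-2L$ and
$d(x_i,v')\geq\ell_i+2L$. So the slice of $v$ strictly precedes that of $v'$. By Lemma
\ref{lem_slices}(1), the juxtaposition $(T_i,\ol{T_{i+1}})$ is thus a subsequence of
$P(x_i,x_{i+1})$.

We claim that it omits at most $N_1$ terms. By \eqref{eq_sum}, each $v\in C(x_i,x_{i+1})$ satisfies
$d(x_j,v)\leq\ell_j+4\delta$ for $j=i$ or $j=i+1$. Suppose that $v$ is not good at this $x_j$. Then
either $d(x_j,v)>\ell_j-2L$, or $d(x_j,v)$ is within $2L$ of $d(x_j,u)$ for one of the at most
$N_0$ points $u$ counted in Lemma \ref{lem_random}. This leaves at most
$2L+4\delta+(4L+1)N_0\leq(4L+1)(N_0+1)$ values for $d(x_j,v)$, each taken by at most $\beta$ points.
So at most $N_1$ points are good at neither end, which proves the claim.

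Hence at most $N_1$ moves transform $P(x_i,x_{i+1})$ into $(T_i,\ol{T_{i+1}})$. In particular, the last
terms $F_1,F_2,F_3$ of $T_1,T_2,T_3$ are pairwise adjacent. Put $U_1=T_1$, $U_2=(T_2,F_1)$ and
$U_3=(T_3,F_1)$. Then $U_i\cdot\ol{U_{i+1}}=(T_i,\ol{T_{i+1}})$ for $i=1,3$, while
$U_2\cdot\ol{U_3}=(T_2,F_1,\ol{T_3})$ requires one more move.\qed

\section{From paths to words}\label{sec_lift}

\subsection{Frames}

Fix $D$. A vertex of $\K_D$ may have a non-trivial finite stabiliser. We pass to a finite cover on
which $\G$ acts freely, by the usual device for graphs of finite groups \cite[II.2.6]{Ser}.

Let $m=b(D)!$. For a vertex $F$, put $\hat F=F\times\{1,\dots,m/|F|\}$, and let $\G$ act
through the first coordinate. For each pair of vertices $F\subset G$, choose a bijection
$\theta_{F,G}:\hat F\to\hat G$, in such a way that $\theta_{gF,gG}=g\,\theta_{F,G}\,g\m$ for all
$g\in\G$. To see that this is possible, take one pair $(F,G)$ in each of the finitely many orbits. Its
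stabiliser acts freely on $\hat F$ and on $\hat G$, and both sets have $m$ elements. So some bijection
between them commutes with the stabiliser, and we translate it around the orbit.

A \emph{frame} over $F$ is a bijection $f:\{1,\dots,m\}\to\hat F$. Frames $f,f'$ over $F,F'$ are
\emph{adjacent} if $F,F'$ are adjacent and
\[ \theta_{F,F\cup F'}\circ f=\theta_{F',F\cup F'}\circ f'. \]
Thus a path in $\K_D$ lifts uniquely to a path of frames, once a frame over one of its terms is chosen.

The group $\G$ acts on frames. Let $o(f)\in F$ be the first coordinate of $f(1)$. Then $o(gf)=g\,o(f)$,
so this action is free. The symmetric group $\Phi$ of $\{1,\dots,m\}$ also acts, by
$\phi f=f\circ\phi\m$, and it is transitive on the frames over each vertex. The two actions commute and
preserve adjacency.

Let $A$ be the set of $\G$-orbits $\langle f,f'\rangle$ of ordered pairs of adjacent frames. It is finite, since each
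orbit has a representative with $o(f)=1$. Define
\[ \phi\langle f,f'\rangle=\langle\phi f,\phi f'\rangle,\qquad
\ol{\langle f,f'\rangle}=\langle f',f\rangle,\qquad
\pi\langle f,f'\rangle=o(f)\m o(f'). \]
This gives an action of $\Phi$ on $A$ by permutations, an involution $w\mapsto\ol w$ of $A^*$,
and a morphism $\pi:A^*\to\G$ with $\pi(\ol w)=\pi(w)\m$. The involution is $\rev$ composed with a permutation
of $A$, so it may be used in twisted formulas. All these data can be computed in a ball of $\G$, using the
solution of the word problem.

A path of frames $f_0,\dots,f_k$ \emph{spells} the word
$\langle f_0,f_1\rangle\cdots\langle f_{k-1},f_k\rangle$. A \emph{code} of a path in $\K_D$ is a word spelled
by one of its lifts. A path and its translates have the same codes, and these form one $\Phi$-orbit.
If $w$ is a code of a path from $\{x\}$ to $\{y\}$, then $\pi(w)=x\m y$.

Let $\calw\subset A^*$ be the set of codes of paths of positive length between singletons. A non-empty word
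lies in $\calw$ exactly when it starts and ends over singletons, and each letter ends in the $\G$-orbit of
frames where the next one starts. So $\calw$ is effectively regular.

\subsection{Lifting moves}

\begin{dfn}
For $w,w'\in\calw$, write $w\sim w'$ if, possibly after exchanging $w$ and $w'$, there is $\phi\in\Phi$ such
that either $w'=\phi(w)$, or
\begin{equation}\label{eq_move}
w=u\,\langle f_0,f_1\rangle\langle f_1,f_2\rangle\,v\qquad\text{and}\qquad
w'=u\,\langle f_0,\phi f_2\rangle\,\phi(v)
\end{equation}
for some $u,v\in A^*$ and some frames $f_0,f_1,f_2$ for which these three letters are defined.
\end{dfn}

The possible choices of $\phi$ and of the three letters form a finite computable list. So $\sim$ is given by a
twisted formula: products are formed with auxiliary variables, and a fixed letter is a one-word regular
constraint. The same is then true of the $k$-fold composite $\sim^k$. Note that $\sim$ is reflexive on $\calw$.

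\begin{lem}\label{lem_moves}
\begin{enumerate}
\item If $w\sim w'$, then $\pi(w)=\pi(w')$.
\item Let $Q,Q'$ be paths of positive length between singletons, which differ by at most $N$ moves.
Then $w\sim^{N+1}w'$ for any codes $w$ of $Q$ and $w'$ of $Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The words $w$ and $\phi(w)$ are codes of the same path between singletons, so they have the same image
under $\pi$. In case \eqref{eq_move}, take a path of frames spelling $w$, and translate it so that the
frame between the two displayed letters is $f_1$. Since $\G$ acts freely, its neighbours in the path are
$f_0$ and $f_2$. Delete $f_1$, and apply $\phi$ to all subsequent frames. The resulting path spells $w'$,
and its ends lie over the same singletons as before.

2. Suppose first that $Q'$ is obtained by deleting one term of $Q$. Lift both paths from the same initial
frame. Let $f_1$ be the frame over the deleted term, and let $f_0,f_2$ be its neighbours in the lift of $Q$.
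The lifts agree up to $f_0$. The lift of $Q'$ continues with $\phi f_2$ for some $\phi\in\Phi$, and
then, by uniqueness of lifts, with the image under $\phi$ of the rest of the lift of $Q$. So the two words
spelled satisfy \eqref{eq_move}. In general, lift all the intermediate paths from the initial frame of a lift
spelling $w$. This gives $w\sim^Nw''$ for some code $w''$ of $Q'$. Finally $w''\sim w'$, since they
lie in the same $\Phi$-orbit.
\end{proof}

\subsection{Lifting rational constraints}

Call a word over $A$ or $S$ \emph{$c$-straight} if the images in $\G$ of its prefixes form a $c$-straight
sequence. The automaton in the next proof is a standard word difference automaton \cite{Eps}.

\begin{lem}\label{lem_rat}
Given an integer $c$ and an automaton accepting a quasi-isometrically embedded language with image
$\calr\subset\G$, one can compute a regular language $\call_\calr\subset A^*$ such that
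$\pi(\call_\calr)\subset\calr$, and such that $\call_\calr$ contains every $c$-straight word $w$ with
$\pi(w)\in\calr$.
\end{lem}

\begin{proof}
We first compute a straightness constant for the accepted words. Let $k$ be the number of states. If $u$ is a
factor of an accepted word, then some word $u'uu''$ with $|u'|,|u''|\leq k$ is accepted. Hence, for all large
$j$, every such factor satisfies $|\pi(u)|\geq|u|/j-j$. For $j=1,2,\dots$, test this inequality on the
factors of length at most $\nu$, where $\nu$ is given by (H2) for $\lambda=\mu=j$. Some test succeeds;
let $\eta$ be the corresponding constant. Let $q_0,q_1,\dots$ be the images of the prefixes of an accepted word.
Applying (H2) to initial subpaths gives $(1|q_{i'})_{q_i}\leq\eta$ for $i\leq i'$, and therefore
$|q_i|\leq|q_{i'}|+2\eta$. So accepted words are $2\eta$-straight. Increasing $c$, we may assume that they
are $c$-straight.

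Define an automaton over $A$ whose states are the pairs $(e,\gamma)$, where $e$ is a state of the given
automaton and $\gamma\in\G$ satisfies $|\gamma|\leq4c+2\delta$. A letter $a\in A$ leads from $(e,\gamma)$ to
$(e,\pi(a)\m\gamma)$. An edge from $e$ to $e'$ labelled $s$ gives an empty transition from $(e,\gamma)$ to
$(e',\gamma s)$. Transitions leaving the set of states are omitted. The initial and accepting states are the pairs
$(e,1)$ with $e$ initial and accepting respectively. Let $\call_\calr$ be the accepted language. After a run
has read $w\in A^*$ and followed $u\in S^*$ in the given automaton, its second coordinate is $\pi(w)\m\pi(u)$.
Thus $\pi(\call_\calr)\subset\calr$.

Conversely, let $w$ be $c$-straight with $g=\pi(w)\in\calr$, and let $u$ be an accepted word with $\pi(u)=g$.
Let $(p_i)$ and $(q_j)$ be the images of their prefixes. Put $\alpha_i=\max_{i'\leq i}|p_{i'}|$ and
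$\alpha'_j=\max_{j'\leq j}|q_{j'}|$. Both sequences start at $0$, increase by at most $c$ at each step, and end
in $[|g|,|g|+c]$. Starting from $i=j=0$, repeatedly advance an index whose value is the smaller of the two,
or the other index if that one has reached its end. This preserves the inequality $|\alpha_i-\alpha'_j|\leq c$.
Since $\alpha_i-c\leq|p_i|\leq\alpha_i$, and likewise for $q_j$, the numbers $|p_i|$ and $|q_j|$ always differ by
at most $2c$. By Lemma \ref{lem_thin}, $|p_i\m q_j|\leq4c+2\delta$. We have thus described an accepting
run for $w$.
\end{proof}

\section{Endgame}\label{sec_end}

\subsection{Reduction to triangular equations}

The set $\G\setminus\{1\}$ is effectively an admissible constraint. Indeed, take $\nu,\lambda',\mu'$ from
(H2) for $(\lambda,\mu)=(1,0)$, and increase $\nu$ so that $\nu\geq\lambda'\mu'$. Consider the non-empty words over $S$
all of whose factors of length at most $\nu$ are geodesic. They form a computable, quasi-isometrically embedded
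regular language, which represents every element other than $1$. It does not represent $1$, since a word doing so
would have length at most $\lambda'\mu'\leq\nu$, and so would be a non-empty geodesic.

Replace each inequation $w\neq1$ by $wy=1$, where $y$ is a new variable constrained to $\G\setminus\{1\}$.
Replace each constant by a variable constrained to a singleton. Add a variable $e$ constrained to $\{1\}$.
Shorten any equation $x_1x_2w=1$ of length more than three by replacing it with $x_1x_2y\m=1$ and $yw=1$,
where $y$ is new, and pad short equations with $e$. Finally, replace each inverse $x\m$ by a new variable
$x'$ subject to $xx'e=1$. We are left with constraints $x\in\calr$, and with $n$ equations $x_1x_2x_3=1$
in which the $x_i$ are variables.

\subsection{Proof of Theorem \ref{thm_main}}

Compute $\delta$, the integers $D,N$ of Proposition \ref{prop_paths} for this $n$, and the objects
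$A,\calw,\sim$ of Section \ref{sec_lift}. For each constraint, compute $\call_\calr$ by Lemma \ref{lem_rat}
with $c=60\delta$. Form the twisted formula which has an unknown $w_x\in\calw$ for each variable $x$, and which
requires:
\begin{itemize}
\item $w_x\in\call_\calr$, for each constraint $x\in\calr$;
\item $\exists u_1,u_2,u_3:\ \bigwedge_{i\bmod3}\ w_{x_i}\sim^{N+1}u_i\,\ol{u_{i+1}}$, for each equation
$x_1x_2x_3=1$.
\end{itemize}
By Theorem \ref{thm_twisted}, we can decide whether this formula is satisfiable. We show that it is
satisfiable if and only if the system has a solution in $\G$.

Suppose that it is satisfied, and put $g_x=\pi(w_x)$. The constraints hold by Lemma \ref{lem_rat}. For each
equation, Lemma \ref{lem_moves}(1) gives $g_{x_i}=\pi(u_i)\pi(u_{i+1})\m$, whence $g_{x_1}g_{x_2}g_{x_3}=1$.

Conversely, let $(g_x)$ be a solution. Apply Proposition \ref{prop_paths} to the $n$ triangles
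$(1,g_{x_1},g_{x_1}g_{x_2})$, one for each equation, and let $w_x$ be a code of $P(1,g_x)$. Then $\pi(w_x)=g_x$. The
images of the prefixes of $w_x$ are the points $o(f)$ along a lift, one in each term of $P(1,g_x)$.
So $w_x$ is $60\delta$-straight, and it lies in $\call_\calr$ whenever $g_x\in\calr$.

Now fix an equation $x_1x_2x_3=1$, and let $U_1,U_2,U_3$ be the paths given by the proposition for its triangle.
Choose one frame over their common endpoint. Lift the three paths so that they end at this frame, and let
$u_1,u_2,u_3$ be the words they spell. Then $u_i\ol{u_{i+1}}$ is a code of $U_i\cdot\ol{U_{i+1}}$. The canonical path
along the $i$-th side of the triangle is a translate of $P(1,g_{x_i})$, so $w_{x_i}$ is one of its codes. These two
paths differ by at most $N$ moves. By Lemma \ref{lem_moves}(2), $w_{x_i}\sim^{N+1}u_i\ol{u_{i+1}}$, so the formula is
satisfied.\qed

{\small
\begin{thebibliography}{DFNT26}

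\bibitem[Bak96]{Bak} B.~S. Baker. Parameterized pattern matching: algorithms and applications.
\emph{J. Comput. System Sci.} 52 (1996), 28--42.

\bibitem[BSTW86]{BSTW} J.~L. Bentley, D.~D. Sleator, R.~E. Tarjan and V.~K. Wei.
A locally adaptive data compression scheme. \emph{Comm. ACM} 29 (1986), 320--330.

\bibitem[CDE16]{CDE} L.~Ciobanu, V.~Diekert and M.~Elder. Solution sets for equations over free groups are
EDT0L languages. \emph{Internat. J. Algebra Comput.} 26 (2016), 843--886.

\bibitem[CDP90]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos. \emph{G\'eom\'etrie et th\'eorie des
groupes}. Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[CE21]{CE} L.~Ciobanu and M.~Elder. The complexity of solution sets to equations in hyperbolic groups.
\emph{Israel J. Math.} 245 (2021). arXiv:2001.09591.

\bibitem[Dah09]{Dah} F.~Dahmani. Existential questions in (relatively) hyperbolic groups.
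\emph{Israel J. Math.} 173 (2009), 91--124.

\bibitem[DE20]{DE} V.~Diekert and M.~Elder. Solutions to twisted word equations and equations in virtually
free groups. \emph{Internat. J. Algebra Comput.} 30 (2020). arXiv:1701.03297.

\bibitem[DFNT26]{DFNT} V.~Diekert, A.~E. Frid, S.~Natterer and A.~Thumm. Twisted equations and palindrome
length. arXiv:2610.14536.

\bibitem[DG10]{DG} F.~Dahmani and V.~Guirardel. Foliations for solving equations in groups: free, virtually
free, and hyperbolic groups. \emph{J. Topol.} 3 (2010), 343--404. arXiv:0901.1830.

\bibitem[DGH05]{DGH} V.~Diekert, C.~Guti\'errez and C.~Hagenah. The existential theory of equations with
rational constraints in free groups is PSPACE-complete. \emph{Inform. and Comput.} 202 (2005), 105--140.

\bibitem[DJP16]{DJP} V.~Diekert, A.~Je\.z and W.~Plandowski. Finding all solutions of equations in free groups
and monoids with involution. \emph{Inform. and Comput.} 251 (2016), 263--286. arXiv:1405.5133.

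\bibitem[Eil74]{Eil} S.~Eilenberg. \emph{Automata, languages, and machines}, Vol.~A. Academic Press, 1974.

\bibitem[Eps92]{Eps} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and
W.~P. Thurston. \emph{Word processing in groups}. Jones and Bartlett, 1992.

\bibitem[Fri37]{Fri} A.~H. Frink. Distance functions and the metrization problem.
\emph{Bull. Amer. Math. Soc.} 43 (1937), 133--142.

\bibitem[Gro87]{Gro} M.~Gromov. Hyperbolic groups. In \emph{Essays in group theory}, MSRI Publ. 8,
Springer, 1987, 75--263.

\bibitem[Je\.z16]{Jez} A.~Je\.z. Recompression: a simple and powerful technique for word equations.
\emph{J. ACM} 63 (2016), Art.~4.

\bibitem[LS06]{LS} M.~Lohrey and G.~S\'enizergues. Theories of HNN-extensions and amalgamated products.
In \emph{ICALP 2006}, Lecture Notes in Comput. Sci. 4052, Springer, 2006.

\bibitem[Mak83]{Mak} G.~S. Makanin. Equations in a free group. \emph{Math. USSR Izv.} 21 (1983), 483--546.

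\bibitem[Min01]{Min} I.~Mineyev. Straightening and bounded cohomology of hyperbolic groups.
\emph{Geom. Funct. Anal.} 11 (2001), 807--839.

\bibitem[Pap96]{Pap} P.~Papasoglu. An algorithm detecting hyperbolic groups. In \emph{Geometric and
computational perspectives on infinite groups}, DIMACS Ser. 25, Amer. Math. Soc., 1996, 193--200.

\bibitem[Pre29]{Pre} M.~Presburger. \"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer
Zahlen, in welchem die Addition als einzige Operation hervortritt. In \emph{Comptes rendus du I congr\`es des
math\'ematiciens des pays slaves}, Warsaw, 1929, 92--101.

\bibitem[PSZ25]{PSZ} H.~Petyt, D.~Spriano and A.~Zalloum. Stable cylinders and fine structures for hyperbolic
groups and curve graphs. arXiv:2501.13600.

\bibitem[RS95]{RS} E.~Rips and Z.~Sela. Canonical representatives and equations in hyperbolic groups.
\emph{Invent. Math.} 120 (1995), 489--512.

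\bibitem[Rya80]{Rya} B.~Ya. Ryabko. Data compression by means of a ``book stack''.
\emph{Problems Inform. Transmission} 16 (1980), 265--269.

\bibitem[Ser80]{Ser} J.-P. Serre. \emph{Trees}. Springer, 1980.

\end{thebibliography}
}

\end{document}
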